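\documentclass[a4paper, 11pt, oneside]{amsart}

\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\sprod}[2]{\langle {#1}, {#2}\rangle}
\newcommand{\norm}[1]{{\lvert #1 \rvert}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ud}{{\: \rm d}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Asymptotics of unimodal convolution semigroups]
{A short proof of the asymptotic formulas \\ for densities of unimodal convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a half-page proof of the Cygan--Grzywny--Trojan asymptotic formulas for the densities of isotropic unimodal
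convolution semigroups with regularly varying L\'{e}vy--Khintchine exponent. It needs no Tauberian theorem and
nothing about regular variation except the definition. We also prove the converse without the Drasin--Shea theorem.
\end{abstract}

\maketitle

\section{Introduction}
Transition densities of L\'{e}vy processes can seldom be computed, and so one looks for asymptotic formulas expressed
through the L\'{e}vy--Khintchine exponent $\psi$. The purpose of this article is to give a short, self-contained proof
of such a formula for the density $p(t, x)$ of an \emph{isotropic unimodal} process in $\RR^d$.

The model case is $\psi(\xi) = \norm{\xi}^\alpha$ with $\alpha \in (0, 2)$. Here P\'{o}lya \cite{polya} ($d = 1$) and
Blumenthal and Getoor \cite{bg} ($d > 1$) showed that $\norm{x}^{d+\alpha} p(1, x)$ converges at infinity to
\begin{equation}
	\label{eq:A}
	\calA_{d, \alpha}
	=
	\alpha 2^{\alpha-1} \pi^{-d/2-1}
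	\sin\Big(\frac{\alpha \pi}{2}\Big)
	\Gamma\Big(\frac{\alpha}{2}\Big)
	\Gamma\Big(\frac{d+\alpha}{2}\Big).
\end{equation}
A proof by subordination is due to Bendikov \cite{bendikov}. Cygan, Grzywny and Trojan \cite[Theorems 4 and 5]{cgt}
extended the result to every isotropic unimodal process whose exponent varies regularly at zero with index
$\alpha \in (0, 2)$. Their formula is
\begin{equation}
	\label{eq:main}
	\lim_{\substack{\norm{x} \to +\infty \\ t \psi(\norm{x}^{-1}) \to 0}}
	\frac{p(t, x)}{t \norm{x}^{-d} \psi\big(\norm{x}^{-1}\big)} = \calA_{d, \alpha},
\end{equation}
and it holds with $x \to 0$ when $\psi$ varies regularly at infinity.

The proof in \cite{cgt} goes through the tails of $\norm{X_t}$. One finds the asymptotics of their Laplace
transform, which calls for uniform bounds on the ratios $\psi(\lambda r)/\psi(r)$. A Tauberian argument with tempered
distributions then gives the integrated tails, and two monotone density arguments lead first to the tails and then to
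$p(t, x)$. This scheme was developed further in \cite{grt} and is the one outlined in the survey
\cite[Section 3.3]{survey}. Kim and Mimica \cite{km}, whose results also reach the index $2$, replaced the
distributions by the continuity theorem for Laplace transforms. They still use Potter's bounds and pass through the
tails.

We prove both versions of \eqref{eq:main} directly (see Theorem \ref{thm:1}). The idea is to multiply the rescaled
density by $1 - \cos y_1$. The Fourier transform of the product is a second difference of the rescaled characteristic
function, so it involves only \emph{three values} of $\psi$, and it converges by the very definition of regular
variation. It is also bounded by $1$, because the product is non-negative and has integral at most $1$. Hence no
estimate of $\psi$ is required, and one use of monotonicity finishes the proof.

Both ingredients are classical. Differences of the exponent, averaged over the shift, appear in Khintchine's
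derivation of the L\'{e}vy--Khintchine formula, see \cite[Chapter XVII]{feller}. The convergence they give here could
also be extracted from the general limit theorem for infinitely divisible laws \cite[Theorem 8.7]{sato}, which we do not
use. The final step is the monotone density argument \cite[Theorem 1.7.2]{bgt}, as in \cite{cgt}. What we contribute
is the observation that together they replace the whole Tauberian part of the proof.

In \cite[Theorems 6 and 7]{cgt} it is shown, conversely, that a formula like \eqref{eq:main}, or its analogue for the
L\'{e}vy density, forces $\psi$ to vary regularly. That proof obtains weak scaling of $\psi$ from the theory of complete
Bernstein functions, following \cite{bgr}, and then applies the Drasin--Shea theorem \cite{ds}. In Subsection
\ref{sec:levy} we give an elementary proof (see Theorem \ref{thm:2}). Like Drasin and Shea, we pass to limits of
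rescaled functions, which solve a convolution equation. The positive solutions of such equations were described by Deny
\cite{deny}, but the little that we need follows from the Cauchy--Schwarz inequality. The results of \cite{cgt} on
tails, ratio limits and Green functions are neither used nor reproved here.

\section{Preliminaries}
Throughout, $\mathbf{X} = (X_t : t \geq 0)$ is a non-constant isotropic unimodal L\'{e}vy process in $\RR^d$,
$d \geq 1$. Thus for $t > 0$ the law of $X_t$ has on $\RR^d \setminus \{0\}$ a radial and radially non-increasing
density $p(t, \,\cdot\,)$. An atom at the origin is allowed. The exponent $\psi$ is radial, and
\begin{equation}
	\label{eq:char}
	\int_{\RR^d} \big(1 - \cos\sprod{\xi}{x}\big) p(t, x) \ud x = 1 - e^{-t \psi(\xi)}.
\end{equation}
For a radial function $u$ and $r > 0$ we write $u(r)$ for its value on the sphere of radius $r$. We put
$\widehat{u}(\xi) = \int e^{i \sprod{\xi}{y}} u(y) \ud y$, and
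\[
	e_1 = (1, 0, \ldots, 0), \qquad w(y) = 1 - \cos y_1.
\]

The constant \eqref{eq:A} enters only through the well-known identity
\begin{equation}
	\label{eq:stable}
	\calA_{d, \alpha} \int_{\RR^d} \big(1 - \cos\sprod{\xi}{y}\big) \norm{y}^{-d-\alpha} \ud y = \norm{\xi}^\alpha,
	\qquad \alpha \in (0, 2).
\end{equation}
To check it, insert
$\norm{y}^{-d-\alpha} = \Gamma\big(\tfrac{d+\alpha}{2}\big)^{-1} \int_0^\infty e^{-s \norm{y}^2} s^{(d+\alpha)/2-1} \ud s$.
The integral in \eqref{eq:stable} becomes
\[
	\frac{\pi^{d/2}}{\Gamma\big(\frac{d+\alpha}{2}\big)}
	\int_0^\infty \big(1 - e^{-\norm{\xi}^2/(4s)}\big) s^{\alpha/2-1} \ud s
	=
	\frac{\pi^{d/2}\, \Gamma\big(1 - \frac{\alpha}{2}\big)}{\alpha 2^{\alpha-1} \Gamma\big(\frac{d+\alpha}{2}\big)}
	\norm{\xi}^\alpha,
\]
and Euler's reflection formula gives \eqref{eq:stable}.

\subsection{Regular variation}
To treat both regimes at once, we fix $\omega \in \{0, +\infty\}$. We write $\psi \in \calR^\omega_\alpha$, and say that
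$\psi$ \emph{varies regularly at $\omega$ with index $\alpha$}, if
\begin{equation}
	\label{eq:rv}
	\lim_{r \to \omega} \frac{\psi(\lambda r)}{\psi(r)} = \lambda^\alpha \qquad \text{for each } \lambda > 0.
\end{equation}

\section{Asymptotic behavior of the densities}
\subsection{Transition density asymptotic}
The following theorem is \cite[Theorem 4]{cgt} when $\omega = 0$, and \cite[Theorem 5]{cgt} when $\omega = +\infty$.

\begin{theorem}
	\label{thm:1}
	If $\psi \in \calR^\omega_\alpha$ with $\alpha \in (0, 2)$, then
	\[
		\lim_{\substack{\norm{x}^{-1} \to \omega \\ t \psi(\norm{x}^{-1}) \to 0}}
		\frac{p(t, x)}{t \norm{x}^{-d} \psi\big(\norm{x}^{-1}\big)} = \calA_{d, \alpha}.
	\]
\end{theorem}
\begin{proof}
	Take any $t_n > 0$ and $r_n \to \omega$ with $\epsilon_n = t_n \psi(r_n) \to 0$, and set
	\[
		q_n(y) = \frac{p(t_n, y/r_n)}{\epsilon_n r_n^d},
		\qquad
		q(y) = \calA_{d, \alpha} \norm{y}^{-d-\alpha}.
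	\]
	We have to show that $q_n(1) \to q(1)$. By \eqref{eq:rv},
	$t_n \psi(r_n \xi) = \epsilon_n (\norm{\xi}^\alpha + o(1))$ for each $\xi \in \RR^d$. So \eqref{eq:char} and
	\eqref{eq:stable} give
	\begin{equation}
		\label{eq:conv}
		\int_{\RR^d} \big(1 - \cos\sprod{\xi}{y}\big) q_n(y) \ud y
		=
		\frac{1 - e^{-t_n \psi(r_n \xi)}}{\epsilon_n}
		\longrightarrow
		\norm{\xi}^\alpha
		=
		\int_{\RR^d} \big(1 - \cos\sprod{\xi}{y}\big) q(y) \ud y.
	\end{equation}
	Taking $\xi = e_1$, we see that the non-negative even functions $w q_n$ and $w q$ have integrals at most $1$. Hence
	$\big|\widehat{w q_n}\big| \leq 1$. Since
	\[
		w(y) \cos\sprod{\xi}{y}
		=
		\tfrac12 \big(1 - \cos\sprod{\xi + e_1}{y}\big)
		+ \tfrac12 \big(1 - \cos\sprod{\xi - e_1}{y}\big)
		- \big(1 - \cos\sprod{\xi}{y}\big),
	\]
	\eqref{eq:conv} also shows that $\widehat{w q_n} \to \widehat{w q}$ pointwise. By Fourier inversion and dominated
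	convergence, for every $f \in C_c^\infty(\RR^d)$,
	\[
		\int f w q_n
		=
		(2\pi)^{-d} \int \widehat{f} \; \widehat{w q_n}
		\longrightarrow
		(2\pi)^{-d} \int \widehat{f} \; \widehat{w q}
		=
		\int f w q.
	\]
	Let $0 < \delta < 1$, and choose $f \geq 0$ supported in $\{1 < \norm{y} < 1 + \delta\}$ with $\int f w = 1$. As $q_n$
	and $q$ are radially non-increasing,
	\[
		q_n(1) \geq \int f w q_n \longrightarrow \int f w q \geq q(1 + \delta).
	\]
	If instead $f$ is supported in $\{1 - \delta < \norm{y} < 1\}$, then
	\[
		q_n(1) \leq \int f w q_n \longrightarrow \int f w q \leq q(1 - \delta).
	\]
	Letting $\delta \to 0$ we obtain $q_n(1) \to q(1)$.
\end{proof}

\subsection{L\'{e}vy density asymptotic}
\label{sec:levy}
We now turn to the converse, for which we quote two standard facts. First, by Watanabe's theorem \cite{watanabe}, the
L\'{e}vy measure of $\mathbf{X}$ has a radial and radially non-increasing density $\nu$. Thus, for some $\eta \geq 0$,
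\[
	\psi(r) = \eta r^2 + \int_{\RR^d} w(r y) \nu(y) \ud y.
\]
Second, by \cite[Corollary 8.9]{sato}, for every continuous $f$ with compact support in $\RR^d \setminus \{0\}$,
\begin{equation}
	\label{eq:vague}
	\lim_{t \to 0^+} t^{-1} \int_{\RR^d} f(x) p(t, x) \ud x = \int_{\RR^d} f(x) \nu(x) \ud x.
\end{equation}

Below, $C$ denotes positive constants depending only on $d$. We shall use the familiar estimate
(cf. \cite{bgr})
\begin{equation}
	\label{eq:h}
	C^{-1} \psi(r) \leq \eta r^2 + \int_{\RR^d} \min\big\{1, r^2 \norm{y}^2\big\} \nu(y) \ud y \leq C \psi(r),
	\qquad r > 0.
\end{equation}
Indeed, $\nu$ is a mixture of indicators of centered balls, so by scaling it suffices to compare
$\int_{\norm{y} < 1} w(r y) \ud y$ with $\int_{\norm{y} < 1} \min\{1, r^2 \norm{y}^2\} \ud y$. Their ratio is continuous
and positive, and it tends to $1/(2d)$ at zero and to $1$ at infinity. From \eqref{eq:h} we get
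\begin{equation}
	\label{eq:ratio}
	C^{-1} \min\{1, s^2\} \leq \frac{\psi(r s)}{\psi(r)} \leq C \max\{1, s^2\}, \qquad r, s > 0.
\end{equation}

In the next two lemmas we assume that, for some $c > 0$,
\begin{equation}
	\label{eq:nu}
	\lim_{\norm{x}^{-1} \to \omega} \frac{\nu(x)}{\norm{x}^{-d} \psi\big(\norm{x}^{-1}\big)} = c.
\end{equation}
Let $\calK$ be the set of all pointwise limits on $(0, \infty)$ of sequences $\psi_n(s) = \psi(r_n s)/\psi(r_n)$ with
$r_n \to \omega$. Every $\Phi \in \calK$ is positive by \eqref{eq:ratio}, and $\Phi(1) = 1$.

\begin{lemma}
	\label{lem:1}
	Suppose that \eqref{eq:nu} holds. For any $r_n \to \omega$, a subsequence of $(\psi_n)$ converges locally uniformly
	on $(0, \infty)$. Every $\Phi \in \calK$ is continuous and satisfies
	\begin{equation}
		\label{eq:Phi}
		\Phi(s) = c \int_{\RR^d} w(y) \norm{y}^{-d} \Phi\big(s/\norm{y}\big) \ud y, \qquad s > 0.
	\end{equation}
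\end{lemma}
\begin{proof}
	The function $\psi_n$ is the exponent with Gaussian coefficient $\eta_n = \eta r_n^2/\psi(r_n)$ and L\'{e}vy density
	$\nu_n(y) = r_n^{-d} \nu(y/r_n)/\psi(r_n)$, and it satisfies \eqref{eq:h} with these data. By \eqref{eq:nu}, locally
	uniformly in $y \neq 0$,
	\begin{equation}
		\label{eq:nun}
		\nu_n(y) = (c + o(1)) \norm{y}^{-d} \psi_n\big(1/\norm{y}\big).
	\end{equation}
	In view of \eqref{eq:ratio}, the monotone functions $\nu_n$ are locally uniformly bounded on $(0, \infty)$. By Helly's
	selection theorem we may pass to a subsequence along which they converge at every point. Then $\psi_n \to \Phi$ for
	some $\Phi \in \calK$, and $\nu_n(y) \to \mu(y) = c \norm{y}^{-d} \Phi(1/\norm{y})$.

	By \eqref{eq:h} and Fatou's lemma, $\int \min\{1, \norm{y}^2\} \mu(y) \ud y < \infty$. In polar coordinates this reads
	\begin{equation}
		\label{eq:fatou}
		\int_1^\infty \big(R^{-2} \Phi(R) + \Phi(1/R)\big) \frac{{\rm d} R}{R} < \infty.
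	\end{equation}
	For $s > 0$ and $R > 1$, again by \eqref{eq:h},
	\begin{align*}
		0 \leq \psi_n(s) - \int_{1/R < \norm{y} < R} w(s y) \nu_n(y) \ud y
		&\leq
		s^2 \Big(\eta_n + \int_{\norm{y} \leq 1/R} \norm{y}^2 \nu_n(y) \ud y\Big)
		+ 2 \int_{\norm{y} \geq R} \nu_n(y) \ud y \\
		&\leq
		C \big(s^2 R^{-2} \psi_n(R) + \psi_n(1/R)\big).
	\end{align*}
	Let $n \to \infty$. Then let $R \to \infty$ along a sequence on which $R^{-2}\Phi(R) + \Phi(1/R) \to 0$; one exists by
	\eqref{eq:fatou}. We obtain $\Phi(s) = \int w(s y) \mu(y) \ud y$. This shows that $\Phi$ is continuous, and a change of
	variables gives \eqref{eq:Phi}. Finally, monotone functions with a continuous pointwise limit converge locally
	uniformly. This applies to $\nu_n$, and by \eqref{eq:nun} the convergence of $\psi_n$ is locally uniform too.
\end{proof}

\begin{lemma}
	\label{lem:2}
	Suppose that \eqref{eq:nu} holds. If $\Phi \in \calK$ and $\Phi(2) \Phi(1/2) \leq 1$, then $\Phi(s) = s^\alpha$,
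	where $\alpha \in (0, 2)$ and $\calA_{d, \alpha} = c$. There are at most two such $\alpha$.
\end{lemma}
\begin{proof}
	Fix $a > 1$ and put
	\[
		m = \liminf_{r \to \omega} \frac{\psi(a r) \psi(r/a)}{\psi(r)^2},
	\]
	which is positive and finite by \eqref{eq:ratio}. Take any $\Phi \in \calK$ and set $Q(s) = \Phi(a s)/\Phi(s)$. By the
	definition of $m$, we have $Q(s) \geq m Q(s/a)$ for all $s > 0$. By \eqref{eq:Phi},
	$c\, w(y) \norm{y}^{-d} \Phi(1/\norm{y})$ is the density of a random vector $Y$, and the law of $S = 1/\norm{Y}$ has
	full support in $(0, \infty)$. Using \eqref{eq:Phi} at $a$ and at $1/a$, and then the Cauchy--Schwarz inequality,
	we get
	\begin{equation}
		\label{eq:cs}
		\Phi(a) \Phi(1/a)
		=
		\EE\big[Q(S)\big] \, \EE\big[Q(S/a)^{-1}\big]
		\geq
		m \, \EE\big[Q(S)\big] \, \EE\big[Q(S)^{-1}\big]
		\geq m.
	\end{equation}
	If $\Phi(a) \Phi(1/a) = m$, then the last inequality is an equality, so the continuous function $Q$ is constant.
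	By Lemma \ref{lem:1}, some $\Phi \in \calK$ does satisfy $\Phi(a) \Phi(1/a) = m$. For this $\Phi$ we have
	$m = Q(1)/Q(1/a) = 1$.

	Thus $\Phi(a s) \Phi(s/a) \geq \Phi(s)^2$ for all $\Phi \in \calK$, $a > 1$ and $s > 0$, that is,
	$u \mapsto \log \Phi(e^u)$ is convex. If moreover $\Phi(2) \Phi(1/2) \leq 1$, then equality holds in \eqref{eq:cs} for
	$a = 2$, so $\Phi(2s)/\Phi(s)$ is constant. A convex function whose increments over a fixed step are constant is
	affine. Hence $\Phi(s) = s^\alpha$ for some $\alpha \in \RR$, and \eqref{eq:Phi} becomes
	\[
		\int_{\RR^d} w(y) \norm{y}^{-d-\alpha} \ud y = c^{-1}.
	\]
	This integral is finite only for $\alpha \in (0, 2)$, where it equals $\calA_{d, \alpha}^{-1}$ by \eqref{eq:stable}.
	It is a strictly convex function of $\alpha$, so it takes the value $c^{-1}$ at most twice.
\end{proof}

We can now recover \cite[Theorems 6 and 7]{cgt}.

\begin{theorem}
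	\label{thm:2}
	The following statements are equivalent:
	\begin{enumerate}
		\item $\psi \in \calR^\omega_\alpha$ for some $\alpha \in (0, 2)$;
		\item for some $c > 0$,
		\[
			\lim_{\substack{\norm{x}^{-1} \to \omega \\ t \psi(\norm{x}^{-1}) \to 0}}
			\frac{p(t, x)}{t \norm{x}^{-d} \psi\big(\norm{x}^{-1}\big)} = c;
		\]
		\item for some $c > 0$, the limit \eqref{eq:nu} holds.
	\end{enumerate}
	In that case both constants equal $\calA_{d, \alpha}$.
\end{theorem}
\begin{proof}
	By Theorem \ref{thm:1}, (i) implies (ii) with $c = \calA_{d, \alpha}$.

	Assume (ii) and let $\epsilon > 0$. There are $\delta > 0$ and an open interval $U \subset (0, \infty)$ with endpoint
	$\omega$ such that
	\[
		(c - \epsilon) \norm{x}^{-d} \psi\big(\norm{x}^{-1}\big)
		\leq t^{-1} p(t, x) \leq
		(c + \epsilon) \norm{x}^{-d} \psi\big(\norm{x}^{-1}\big)
	\]
	whenever $\norm{x}^{-1} \in U$ and $t \psi(\norm{x}^{-1}) < \delta$. By \eqref{eq:vague}, $\nu(x)$ obeys the same
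	bounds for almost every $x$ with $\norm{x}^{-1} \in U$. It then obeys them for every such $x$, because $\nu$ is
	monotone and $\psi$ is continuous. This is (iii), with the same $c$.

	Assume (iii), and let $j$ run through the integers so that $2^j \to \omega$. We claim that
	$b_j = \psi(2^{j+1})/\psi(2^j)$ converges. If not, let $\theta$ be any number strictly between its lower and upper
	limits. The sequence crosses the level $\theta$ infinitely often in both directions, so $b_j \leq \theta \leq b_{j-1}$
	for infinitely many $j$. Lemma \ref{lem:1}, applied to the corresponding points $2^j$, yields $\Phi \in \calK$ with
	\[
		\Phi(2) \leq \theta \leq \Phi(1/2)^{-1}.
	\]
	By Lemma \ref{lem:2}, $\theta = 2^\alpha$ for one of at most two values of $\alpha$. This is absurd, since $\theta$
	ranges over an interval.

	Hence, by \eqref{eq:ratio}, $b_j \to 2^\alpha$ for some $\alpha \in \RR$. Every $\Phi \in \calK$ obtained along a
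	subsequence of $(2^j)$ therefore has $\Phi(2) = 2^\alpha$ and $\Phi(1/2) = 2^{-\alpha}$. By Lemma \ref{lem:2},
	$\Phi(s) = s^\alpha$ and $\alpha \in (0, 2)$. So Lemma \ref{lem:1} gives $\psi(2^j s)/\psi(2^j) \to s^\alpha$ locally
	uniformly in $s$. Writing $r = 2^j s$ with $s \in [1, 2)$, we obtain \eqref{eq:rv}.
\end{proof}

\begin{corollary}
	If $\psi \in \calR^\omega_\alpha$ with $\alpha \in (0, 2)$, then $p(t, x)/(t \nu(x)) \to 1$ as
	$\norm{x}^{-1} \to \omega$ and $t \psi\big(\norm{x}^{-1}\big) \to 0$.
\end{corollary}

\end{document}
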